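\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\la{\langle}
\def\ra{\rangle}
\def\sph{{\mathbb{S}^{d-1}}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\k{\kappa}
\def\t{\theta}
\def\l{\lambda}
\def\o{\omega}
\def\s{\sigma}
\def\ep{\epsilon}
\def\xb{{\mathbf x}}
\def\yb{{\mathbf y}}
\def\Pb{{\mathbf P}}
\def\sd{{\mathsf d}}
\def\sD{{\mathsf D}}
\def\sa{{\mathsf a}}
\def\si{{\mathsf i}}
\def\fm{{\mathfrak m}}
\def\fw{{\mathfrak w}}
\def\fs{{\mathfrak s}}
\def\fc{{\mathfrak c}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CE{{\mathcal E}}
\def\CG{{\mathcal G}}
\def\CK{{\mathcal K}}
\def\CR{{\mathcal R}}
\def\CT{{\mathcal T}}
\def\CV{{\mathcal V}}
\def\BB{{\mathbb B}}
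\def\RR{{\mathbb R}}
\def\VV{{\mathbb V}}
\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\proj{\operatorname{proj}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\f{\frac}

\begin{document}

\title[Critical index on a cone]
{The critical index for Ces\`aro means of Fourier orthogonal series on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Ces\`aro means of Fourier orthogonal series are considered for the weight
$t^\b(1-t)^\g(t^2-\|x\|^2)^{\mu-\f12}$ on the cone $\|x\|\le t\le 1$ and for the weight
$t^\b(1-t)^\g$ on its surface. For every choice of parameters that makes the weight integrable, the
critical index for convergence in $L^1$ and in the uniform norm is found, together with the exact
order of the Lebesgue constants for all $\delta>-1$. The sharp index for $L^p$ convergence is also
found, in a range of $p$ that contains the Stein--Tomas range. The proofs rest on a generating
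function for the reproducing kernels that has Bessel functions as coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a Fourier orthogonal series is for which $\delta$ its Ces\`aro $(C,\delta)$
means $S_n^\delta f$ converge uniformly for every continuous $f$. The threshold is called the
critical index. For spherical harmonics on $\mathbb S^d$ it equals $\f{d-1}2$, and Sogge \cite{So1}
found the sharp index for $L^p$ convergence when $|\f1p-\f12|\ge\f1{d+1}$. For the classical weights
on the ball and the simplex, with parameters $\k_i\ge0$, the critical index $\s_\k$ and the order of
the Lebesgue constants are due to Li and Xu \cite{LX} and to Dai and Xu \cite{DaiX1}. The sharp
$L^p$ index for $|\f1p-\f12|\ge\f1{2\s_\k+2}$ was obtained in \cite{DaiX2}.

This paper is concerned with the same questions, for $d\ge2$, on the solid cone and on the conic
surface,
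\begin{align*}
 \VV^{d+1}&=\{(x,t)\in\RR^{d+1}:\|x\|\le t\le1\},&
   W_{\mu,\b,\g}(x,t)&=(t^2-\|x\|^2)^{\mu-\f12}t^\b(1-t)^\g,\\
 \VV_0^{d+1}&=\{(x,t)\in\RR^{d+1}:\|x\|=t\le1\},&
   \varphi_{\b,\g}(t)&=t^\b(1-t)^\g .
\end{align*}
Their study was begun by Xu \cite{X20}, who found addition formulas on both domains and used them to
compare the series with a Jacobi series of one variable. By \cite[Theorems 6.3 and 9.7]{X20}, the
means converge in $L^1$ and in the uniform norm if
\begin{equation}\label{eq:Xu}
\begin{aligned}
 \delta&>2\mu+\b+\g+d &&\text{on $\VV^{d+1}$}, &&\mu\ge0,\ \b\ge0,\ \g\ge-\tfrac12,\\
 \delta&>\b+\g+d &&\text{on $\VV_0^{d+1}$}, &&\b\ge-1,\ \g\ge-\tfrac12,
\end{aligned}
\end{equation}
and these conditions are necessary when $\g=-\f12$. Localized kernels on conic domains were later
developed in \cite{X21}, and the reduction to one variable has recently been extended to a larger
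family of domains in \cite{X26}. To our knowledge, \eqref{eq:Xu} has not been improved.

We show in Theorem \ref{thm:main} that the critical index is $\s=\max\{\s_0,\s_1\}$, where, with
$u_+=\max\{u,0\}$,
\begin{equation}\label{eq:sigma}
\begin{aligned}
 \s_0&=2\mu+\b+d-\tfrac12, & \s_1&=\tfrac d2+\mu_++(\g+\tfrac12)_+ &&\text{on $\VV^{d+1}$},\\
 \s_0&=\b+d-\tfrac12, & \s_1&=\tfrac{d-1}2+(\g+\tfrac12)_+ &&\text{on $\VV_0^{d+1}$}.
\end{aligned}
\end{equation}
The number $\s_0$ comes from the apex and $\s_1$ from the rest of the domain. More precisely, the
Lebesgue constants have the exact order $1$, $\log n$ or $n^{\s-\delta}$ according as $\delta>\s$,
$\delta=\s$ or $-1<\delta<\s$. The only assumption is that the weight is integrable. In Theorem
\ref{thm:Lp} we show that if $|\f1p-\f12|\ge\f1{4\s-2\s_1+2}$, then the means converge in $L^p$ if
and only if
$$
  \delta>(2\s+1)\left|\tfrac1p-\tfrac12\right|-\tfrac12 .
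$$
This range of $p$ contains $|\f1p-\f12|\ge\f1{2\s+2}$, the analogue of the range in
\cite{DaiX2,So1}, and is strictly larger when $\s_0>\s_1$. For the remaining $p$ we obtain a
sufficient condition and a necessary one, and they do not meet.

The index $\s$ is strictly smaller than the bound in \eqref{eq:Xu} whenever $\g>-\f12$, except on
the surface with $d=2$ and $\b=-1$, where the two agree. For the Lebesgue measure on the solid cone
in $\RR^3$, for instance, \eqref{eq:Xu} asks for $\delta>3$, whereas the critical index is $\f52$.
In that case the sharp $L^p$ condition is $\delta>6|\f1p-\f12|-\f12$ for $|\f1p-\f12|\ge\f18$.

The addition formula on the cone is an integral in up to five variables, and it is stated only for
the parameters in \eqref{eq:Xu}. We work instead with a generating function that follows from
Bateman's expansion. It factors into a Bessel function and a Bessel--Gegenbauer series on the base of
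the cone, and we write that series as one contour integral. Series of this kind also occur in the
Schr\"odinger kernel on Riemannian cones; see \cite{Ta}. The passage from kernel estimates to $L^p$
convergence follows the scheme of Fefferman and Stein \cite{Fe}, Tomas \cite{To} and Sogge
\cite{So2}, with local estimates in the manner of \cite{DaiX2}. Treating a conic point by dyadic
shells is likewise familiar from Riemannian cones; see \cite{BFM,JZZ} for spectral clusters and
Bochner--Riesz means in that setting.

Section 2 collects notation and classical facts. The generating function is derived in Section 3,
and it is estimated on the base in Section 4 and on the cone in Section 5. The critical index is
determined in Section 6, and $L^p$ convergence is the subject of Section 7.

\section{Preliminary}

We write $F_1\lesssim F_2$ if $F_1\le CF_2$ with $C$ depending only on fixed parameters, and
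$F_1\sim F_2$ if also $F_2\lesssim F_1$. The positive constants $c$ and $C$ may change from line to
line. The Fourier transform is $\wh g(\l)=\int_\RR g(\phi)\e^{i\l\phi}\d\phi$.

\subsection{Orthogonal polynomials on the cone and on its surface}
The two domains are treated together. Let $\Omega$ be either of them and let $X$ be its base:
\begin{align*}
 \Omega&=\VV^{d+1}:& X&=\BB^d,& a&=2\mu+\b+d-1,& \rho&=\mu+\tfrac{d-1}2,&
     \rho_*&=\mu_++\tfrac{d-1}2;\\
 \Omega&=\VV_0^{d+1}:& X&=\sph,& a&=\b+d-1,& \rho&=\tfrac{d-2}2,& \rho_*&=\tfrac{d-2}2 .
\end{align*}
Let $\nu$ be the probability measure on $X$ proportional to $(1-\|\xi\|^2)^{\mu-\f12}\d\xi$ or to the
surface measure, respectively. On the surface, $\mu$ is to be read as $0$ in all later formulas.
The weight is integrable exactly when
$$
   \mu>-\tfrac12,\qquad a>-1,\qquad \g>-1,
$$
and this is assumed throughout. Note that $\rho\ge0$. With $\g_*=(\g+\f12)_+$ and
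$a_*=(a-\rho_*)_+$, the numbers in \eqref{eq:sigma} become
\begin{equation}\label{eq:sigma2}
  \s_0=a+\tfrac12,\qquad \s_1=\rho_*+\tfrac12+\g_*,\qquad \s=\rho_*+\tfrac12+\max\{a_*,\g_*\}.
\end{equation}

Points of $\Omega$ are written as $\xb=(t\xi,t)$ and $\yb=(t'\eta,t')$, where $\xi,\eta\in X$,
$t=\sin^2\t$, $t'=\sin^2\t'$ and $\t,\t'\in[0,\f\pi2]$. We always set
$$
   A=\sin\t\sin\t',\qquad B=\cos\t\cos\t'.
$$
Up to a constant factor, the weighted measure on $\Omega$ is
$$
  \d\fm=\d\fw(\t)\,\d\nu(\xi),\qquad
  \d\fw=t^a(1-t)^\g\d t=2(\sin\t)^{2a+1}(\cos\t)^{2\g+1}\d\t .
$$
We write $L^p=L^p(\Omega,\fm)$, with $C(\Omega)$ in place of $L^\infty$, and use $\|\cdot\|_p$ for the
norm of a function or of an operator on $L^p$.

Let $p_k^{(\a,\g)}$ be the orthonormal polynomials for $t^\a(1-t)^\g\d t$ on $[0,1]$. The space
$\CV_n$ of orthogonal polynomials of degree $n$ on $\Omega$ is spanned by
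$t^mp_{n-m}^{(2m+a,\g)}(t)Y_m(\xi)$, $0\le m\le n$, where $Y_m$ runs over the orthogonal polynomials
of degree $m$ in $L^2(X,\nu)$. This is \cite[Propositions 3.1 and 7.1]{X20}, and the separation of
variables that proves it needs only integrability. If $\mathsf P_m$ is the reproducing kernel of the
$Y_m$, then the kernel of the orthogonal projection $\proj_n$ onto $\CV_n$ is
\begin{equation}\label{eq:Pn}
  \Pb_n(\xb,\yb)=\sum_{m=0}^nA^{2m}p_{n-m}^{(2m+a,\g)}(t)\,p_{n-m}^{(2m+a,\g)}(t')\,
      \mathsf P_m(\xi,\eta).
\end{equation}
By the inequalities of Markov and Bernstein, a polynomial of degree $n$ has at least half of its
maximum modulus on a set of measure $\gtrsim(n+1)^{-C}$. Hence $\Pb_n(\xb,\xb)\lesssim(n+1)^C$. By
Cauchy's inequality, the sum of the absolute values of the terms in \eqref{eq:Pn} obeys the same
bound. For $\delta>-1$ the Ces\`aro means are
$$
   S_n^\delta=\binom{n+\delta}{n}^{-1}\sum_{k=0}^n\binom{n-k+\delta}{n-k}\proj_k .
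$$

\subsection{Addition formula on the base}
Let $Z_m^\rho=\f{m+\rho}\rho C_m^\rho$, where $C_m^\rho$ is the Gegenbauer polynomial and a limit is
taken if $\rho=0$. Then
\begin{equation}\label{eq:Z}
  \sum_{m=0}^\infty Z_m^\rho(z)r^m=\f{1-r^2}{(1-2zr+r^2)^{\rho+1}},\qquad
  (Z_m^\rho)'=2(\rho+1)Z_{m-1}^{\rho+1}.
\end{equation}
For $\xi\in X$ let $\xi_{d+1}=\sqrt{1-\|\xi\|^2}$ and $\bar\xi=(\xi,\xi_{d+1})$. Put
$$
  \sd=\sd(\xi,\eta)=\arccos\la\bar\xi,\bar\eta\ra,\qquad \varpi=\xi_{d+1}\eta_{d+1},\qquad
  z_u=\la\xi,\eta\ra+u\varpi ,
$$
so that $z_1=\cos\sd$. For $f\in C^1[-1,1]$ define
\begin{equation}\label{eq:T}
 \CT f(\xi,\eta)=\f{f(z_1)+f(z_{-1})}2+\f{\Gamma(\mu+\f12)}{\sqrt\pi\,\Gamma(\mu)}
   \int_{-1}^1\big(f(z_u)-f(z_{\operatorname{sgn}u})\big)(1-u^2)^{\mu-1}\d u .
\end{equation}
For $\mu>0$ this is the mean of $f(z_u)$ with respect to $(1-u^2)^{\mu-1}\d u$, and on the sphere it
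is $f(\la\xi,\eta\ra)$. The addition formulas on the sphere and on the ball \cite{DX} state that
\begin{equation}\label{eq:add}
   \mathsf P_m(\xi,\eta)=\CT Z_m^\rho(\xi,\eta)
\end{equation}
when $\mu\ge0$. Both sides are real analytic in $\mu>-\f12$, because the moments of $\nu$ are rational
in $\mu$. So \eqref{eq:add} holds for all $\mu>-\f12$. A continuation of this kind was used for Jacobi
expansions in \cite{NSS}. Integrating \eqref{eq:add} and approximating by polynomials, we get
\begin{equation}\label{eq:FH}
   \int_X\CT f(\xi,\eta)\,\d\nu(\eta)=C\int_{-1}^1f(z)(1-z^2)^{\rho-\f12}\d z .
\end{equation}

\subsection{Distance and volume}
Let $V(\xi,\ell)$ be the $\nu$-measure of the $\sd$-ball with center $\xi$ and radius $\ell$. For
$0<\ell\le5$,
\begin{equation}\label{eq:V}
\begin{aligned}
  V(\xi,\ell)&\sim\ell^{2\rho+1}(1+\xi_{d+1}/\ell)^{2\mu},\\
  V(\xi,\ell)&\sim\ell^{2\rho+1}(1+\varpi/\ell^2)^{\mu}\qquad\text{if $\ell\ge\sd(\xi,\eta)$}.
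\end{aligned}
\end{equation}
On $\Omega$ we use the distance $\sD=\sD(\xb,\yb)=\|\t\bar\xi-\t'\bar\eta\|$. It satisfies
$|\t-\t'|\le\sD\le\pi$ and $\sD^2\sim(\t-\t')^2+A\sd^2$. Its balls are denoted by $\CB(\xb,r)$.
Considering $\t\le2r$ and $\t>2r$ separately, we find for $0<r\le1$ that
\begin{equation}\label{eq:vol}
 \fm(\CB(\xb,r))\sim v_r(\t)\,V\Big(\xi,\f r{\t+r}\Big),\qquad
  v_r(\t)=r(\sin\t+r)^{2a+1}(\cos\t+r)^{2\g+1}.
\end{equation}
In particular $\fm$ is doubling, and
\begin{equation}\label{eq:vol2}
 \fm(\CB(\xb,r))\gtrsim r^{2\s+1},\qquad
 \f{\fm(\CB(\xb,r))}{\fm(\CB(\xb,\tau))}\lesssim\Big(\f r\tau\Big)^{2\s_1+1}
   \quad\text{if $\tau\le r\le\t$}.
\end{equation}

\subsection{Bessel functions}
Let $I_\a$ be the modified Bessel function and let $\Re w>0$. For $\a,\g>-1$, Bateman's expansion
\cite[\S11.6]{Wa} reads, in our notation,
\begin{equation}\label{eq:Bateman}
  \sum_{k=0}^\infty I_{2k+\a+\g+1}(w)\,p_k^{(\a,\g)}(t)\,p_k^{(\a,\g)}(t')
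     =\f w2\,A^{-\a}I_\a(Aw)\,B^{-\g}I_\g(Bw).
\end{equation}
Schl\"afli's integrals \cite[\S6.22]{Wa} are
\begin{align}
 I_\a(w)&=\f1\pi\int_0^\pi\e^{w\cos\phi}\cos\a\phi\,\d\phi
     -\f{\sin\a\pi}\pi\int_0^\infty\e^{-w\cosh u-\a u}\d u \label{eq:Sch1}\\
   &=\f1{2\pi i}\int_\Gamma\e^{pw}\big(p+\sqrt{p^2-1}\big)^{-\a}\f{\d p}{\sqrt{p^2-1}}.
      \label{eq:Sch2}
\end{align}
Here $\Gamma$ is a positively oriented loop around $(-\infty,1]$, and \eqref{eq:Sch2} is the usual
loop integral after the substitution $p=\f12(u+u^{-1})$. The function
$\si_\g(w)=\e^{-w}w^{-\g}I_\g(w)$ is entire. In each of the two quadrants of the right half plane,
Hankel's expansions \cite[\S\S7.2, 7.23]{Wa} give, for $|w|\ge\f18$,
\begin{equation}\label{eq:Hankel}
  \si_\g(w)=(2\pi)^{-\f12}w^{-\g-\f12}\big(1+w^{-1}f_1(w)+\e^{-2w}f_2(w)\big),\qquad
   |f_j|+|wf_j'|\lesssim1 .
\end{equation}

We also need a standard endpoint expansion. Let $f\in C^\infty[0,\infty)$ have compact support and
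satisfy $|f^{(l)}(\l)|\le C_l(1+\l)^{-l}$ for all $l$. For $\a>-1$, $\a\ne0$,
\begin{equation}\label{eq:endpoint}
 \int_0^\infty\e^{-\l w}\l^{\a-1}f(\l)\d\l=\Gamma(\a)f(0)w^{-\a}+O(|w|^{-\a-1}),
   \quad \Re w\ge0,\ |w|\ge\tfrac12 .
\end{equation}
The integral is defined by analytic continuation if $\a<0$, and the constant depends only on $\a$
and the $C_l$. To see this, subtract $f(0)\e^{-\l}$ from $f$, split the remaining integral smoothly
at $\l=1/|w|$, and integrate by parts in the outer piece.

\section{A generating function for the reproducing kernels}

Let $N_n=2n+a+\g+1$. For $\Re w>0$, $\Re\zeta>0$ and $-1\le z\le1$, define
\begin{gather*}
  F_a^\rho(w,z)=\e^{-w}\sum_{m=0}^\infty I_{2m+a}(w)Z_m^\rho(z),\qquad
  E(w)=E(w;\xi,\eta)=\CT\big[F_a^\rho(w,\cdot)\big](\xi,\eta),\\
  \CK(\zeta)=\CK(\zeta;\xb,\yb)=\e^{-\zeta}\sum_{n=0}^\infty I_{N_n}(\zeta)\Pb_n(\xb,\yb).
\end{gather*}
The function $w^{-a}E(w)$ is entire and is bounded on bounded sets, uniformly in $\xi$ and $\eta$.

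\begin{prop}
For $\xb,\yb\in\Omega$,
\begin{equation}\label{eq:gen}
  \CK(\zeta)=\tfrac12\,\zeta^{\g+1}\e^{-(1-\cos(\t-\t'))\zeta}\,\si_\g(B\zeta)\,A^{-a}E(A\zeta),
\end{equation}
where $A^{-a}E(A\zeta)$ stands for $(\zeta/2)^a/\Gamma(a+1)$ if $A=0$.
\end{prop}

\begin{proof}
Insert \eqref{eq:Pn}; the double series converges absolutely. For fixed $m$, sum over $k=n-m$ by
\eqref{eq:Bateman} with $\a=2m+a$. Then apply \eqref{eq:add} and $A+B=\cos(\t-\t')$.
\end{proof}

Multiplier operators will be recovered from $\CK$ by integration over a vertical line. Taking
absolute values in that integral would lose $\f12$ in the index, so we measure $\CK$ in a local
Wiener algebra instead. For $\Re w>0$, let $[f]_w$ be the infimum of the total variations of the
complex measures $\Lambda$ on $\RR$ for which
$$
   f(\Re w+i\l\Im w)=\int_\RR\e^{-i\l u}\d\Lambda(u),\qquad \tfrac12\le\l\le2 .
$$
We also write $[f(w)]_w$ for this quantity. It is subadditive and submultiplicative. Moreover,
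$[f(r\,\cdot)]_w=[f]_{rw}$ for $r>0$, and $[\e^{rw}]_w=\e^{r\Re w}$ for real $r$. A $C^1$ function on
$[\f12,2]$ has an extension with integrable Fourier transform, so
$[f]_w\lesssim\max(|f|+|w||f'|)$, the maximum being over the segment above. In particular
$[w^\a]_w\lesssim|w|^\a$ for real $\a$, and \eqref{eq:Hankel} gives
\begin{equation}\label{eq:i}
  [\si_\g]_w\lesssim(1+|w|)^{-\g-\f12},\qquad
  \big[\si_\g(w)-(2\pi)^{-\f12}w^{-\g-\f12}\big]_w\lesssim\f{|w|^{-\g-\f12}}{\Re w},
\end{equation}
the second estimate for $\Re w\ge\f14$.

\begin{defn}
Let $0<\tau\le1$ and $H\ge1$. An even function $g\in C^\infty(\RR)$ is of type $(\tau,H)$ if it is
supported in $[-2\tau,2\tau]$, vanishes on $[-\f\tau2,\f\tau2]$ in case $H>2$, and satisfies
$|g^{(l)}|\le C_l\tau^{-1}(H/\tau)^l$ for all $l\ge0$.
\end{defn}

Constants in estimates for such $g$ may depend on the $C_l$. For even $g\in C_c^\infty(\RR)$ we put
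$$
   T_g=\sum_{k=0}^\infty\wh g(N_k)\proj_k ,
$$
and denote the kernel of $T_g$ by $T_g(\xb,\yb)$.

If $g$ is of type $(\tau,H)$, there is a smooth $G$ supported in $[-\tau^2,1-\cos2\tau]$ such that
$G(1-\cos\phi)=g(\phi)$ on $[0,\pi]$ and $|G^{(l)}|\lesssim\tau^{-1}(H/\tau^2)^l$. For $H>2$ this
follows from the chain rule. For $H\le2$ it follows, after rescaling, from Whitney's theorem that a
smooth even function is a smooth function of $\phi^2$. For $f$ of polynomial growth on the line
$\Re\zeta=\tau^{-2}$, set
$$
  \la G,f\ra=\int_\RR\wt G(\tau^{-2}+iy)f(\tau^{-2}+iy)\,\d y,\qquad
  \wt G(\zeta)=\int_\RR G(v)\e^{\zeta v}\d v .
$$

\begin{lem}\label{lem:transfer}
If $g$ is of type $(\tau,H)$, then $T_g(\xb,\yb)=\la G,\CK(\cdot;\xb,\yb)\ra$. For every $M\ge1$,
\begin{equation}\label{eq:transfer}
  |\la G,f\ra|\lesssim\sum_{Y\in\pm2^\ZZ}c_Y\,\tau^{-1}[f]_{\tau^{-2}(1+iY)},\qquad
   c_Y=\min\{|Y|,\,1,\,(H/|Y|)^M\}.
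\end{equation}
\end{lem}

\begin{proof}
Fourier inversion gives $\la G,\e^{-v\zeta}\ra=2\pi G(v)$, which is zero for $v\ge2$. Hence
\eqref{eq:Sch1} yields $\la G,\e^{-\zeta}I_N(\zeta)\ra=\wh g(N)$. For $N\ge0$, the function
$\e^{-\zeta}I_N(\zeta)$ is uniformly bounded on the line by \eqref{eq:Sch1}, and it is also bounded by
$|\zeta/2|^N/\Gamma(N+1)$. Thus the series for $\CK$ is dominated by a power of $|\zeta|$ and may be
integrated term by term. This proves the first assertion.

Choose $\Psi\in C_c^\infty(\f12,2)$ with $\sum_Y\Psi(y/Y)=1$ for $y\ne0$, and insert
$\Psi(\tau^2y/Y)$ in the integral defining $\la G,f\ra$. Representing $f$ by a measure $\Lambda$, we
see that the resulting piece is at most $[f]_{\tau^{-2}(1+iY)}$ times
$$
  \sup_{v\in\RR}\Big|\int_\RR\wt G(\tau^{-2}+iy)\Psi(\tau^2y/Y)\e^{-iyv}\d y\Big| .
$$
Up to a constant, this is the uniform norm of a Littlewood--Paley piece of
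$G_1(v)=G(v)\e^{v/\tau^2}$ at frequency $Y/\tau^2$. It is therefore bounded by a multiple of each of
$|Y|\tau^{-2}\int|G_1|$, $\sup|G_1|$ and $(\tau^2/|Y|)^M\sup|G_1^{(M)}|$. So it is
$\lesssim c_Y\tau^{-1}$.
\end{proof}

For $0<\o<M$ we have $\sum_Yc_Y|1+iY|^\o\lesssim H^\o$. Thus, with $K=\tau^2|\zeta|$, a bound for
$\tau^{-1}[f]_\zeta$ in terms of positive powers of $K$ gives the same bound for $|\la G,f\ra|$ with
$H$ in place of $K$.

\section{Estimates on the base of the cone}

In this section we write
$$
  x=\Re w>0,\quad h=|w|^{-1},\quad \ep=(1+x)^{-\f12},\quad \k=|w|\ep^2,\quad
  b=b(z)=\sqrt{\tfrac{1+z}2}.
$$
Note that $1-b\sim1-z$. If $|w|\ge1$, then $h\le2\ep^2$, that is, $\k\ge\f12$.

\begin{lem}\label{lem:F}
Let $a>-1$, $\rho\ge0$ and $|w|\ge1$. Then
\begin{equation}\label{eq:F1}
  [F_a^\rho(w,z)]_w\lesssim|w|^\rho(b+h)^{-\rho}\e^{-x(1-b)/2}+|w|^{-1}(\ep^2+1-b)^{-\rho-1}.
\end{equation}
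If $z\ge-\f12$, then also
\begin{equation}\label{eq:F2}
  \Big[F_a^\rho(w,z)-\f{w^\rho\e^{-(1-b)w}}{2(8b)^\rho\Gamma(\rho+1)}\Big]_w\lesssim\ep|w|^\rho .
\end{equation}
\end{lem}

\begin{proof}
Let $u=p+\sqrt{p^2-1}$. Then $|u|>1$ off $(-\infty,1]$, and we have $u^2+u^{-2}-2z=4(p^2-b^2)$ and
$u^2-u^{-2}=4p\sqrt{p^2-1}$. Summing \eqref{eq:Sch2} by \eqref{eq:Z} and integrating by parts, we get
\begin{gather*}
  F_a^\rho(w,z)=\f1{2\pi i}\int_\Gamma\e^{(p-1)w}\Phi(p)\d p
     =-\f1{2\pi iw}\int_\Gamma\e^{(p-1)w}\Phi'(p)\d p,\\
  \Phi(p)=4^{-\rho}u^{2\rho-a}\,p\,(p-b)^{-\rho-1}(p+b)^{-\rho-1}.
\end{gather*}
Take for $\Gamma$ the set of points at distance $h$ from $(-\infty,1]$, and keep it fixed on the
segment that defines $[\,\cdot\,]_w$. Since $|\Im p|\le h$, the factor $\e^{iw\Im p}$ has bounded
norm. Hence
\begin{equation}\label{eq:F3}
   [F_a^\rho(w,z)]_w\lesssim h\int_\Gamma\e^{-x(1-\Re p)}|\Phi'(p)|\,|\d p| ,
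\end{equation}
and the exponential is at most $\e$.

For $|p|\ge3$ we have $|\Phi'(p)|\lesssim|p|^{-a-2}$, which is integrable because $a>-1$. If $|p|\le3$
and $\Re p\ge0$, then $|p+b|\ge\max\{|p|,|p-b|,b\}$ and $|p-b|\ge h$. So
\begin{equation}\label{eq:Phi}
  |\Phi'(p)|\lesssim(b+h)^{-\rho}\big(|p-b|^{-\rho-2}+|p-b|^{-\rho-1}|p-1|^{-\f12}\big),
\end{equation}
and the factor $(b+h)^{-\rho}$ can be dropped if $\Re p\ge\f12$. For $\Re p\le0$ the same bound holds
with $-p$ in place of $p$. It follows that
$$
   h\int_\Gamma|\Phi'(p)|\,|\d p|\lesssim h^{-\rho}(b+h)^{-\rho}.
$$
This proves \eqref{eq:F1} if $1-b\le\ep^2$. If $1-b>\ep^2$, it shows that the part of \eqref{eq:F3}
with $\Re p\le\f{1+b}2$ is bounded by the first term of \eqref{eq:F1}. On the other part,
$|p-b|\ge\f{1-b}2$. On $\Gamma_+=\Gamma\cap\{\Re p\ge0\}$ we have
\begin{equation}\label{eq:F4}
  \int_{\Gamma_+}\e^{-x(1-\Re p)}|\d p|\lesssim\ep^2,\qquad
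  \int_{\Gamma_+}\e^{-x(1-\Re p)}|p-1|^{-\f12}|\d p|\lesssim\ep .
\end{equation}
By \eqref{eq:Phi}, the other part is therefore $\lesssim h(1-b)^{-\rho-1}$. This proves \eqref{eq:F1}.

Now let $z\ge-\f12$, so that $b\ge\f12$. By Hankel's formula for $1/\Gamma$, the main term in
\eqref{eq:F2} is obtained on replacing $\Phi$ by $\Phi_0(p)=\f12(8b)^{-\rho}(p-b)^{-\rho-1}$. Thus the
left side of \eqref{eq:F2} is bounded as in \eqref{eq:F3}, with $\Phi-\Phi_0$ in place of $\Phi$. The
part $\Re p\le0$ contributes $O(\e^{-x}h^{-\rho})$. On $\Gamma_+$ we have
$|u^{2\rho-a}-1|\lesssim|p-1|^{\f12}$, and so
$$
  |(\Phi-\Phi_0)'(p)|\lesssim|p-b|^{-\rho-2}|p-1|^{\f12}+h^{-\rho-1}|p-1|^{-\f12}.
$$
Use $\e^{-x(1-\Re p)}|p-1|^{\f12}\lesssim\ep$ for the first term and \eqref{eq:F4} for the second.
Each contributes $O(\ep h^{-\rho})$.
\end{proof}

Next we apply $\CT$. Let $\iota=\f12+\min\{\mu,0\}>0$ and
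$$
   \ell=\ep+\sd(\xi,\eta),\qquad Q_\ep(\xi,\eta)=\f{(\ep/\ell)^{2\iota}}{V(\xi,\ell)} .
$$
By \eqref{eq:V} and a decomposition into dyadic annuli,
\begin{equation}\label{eq:Q}
  Q_\ep(\xi,\eta)\sim Q_\ep(\eta,\xi),\qquad
  \int_XQ_\ep(\xi,\eta)(\ell/\ep)^\iota\,\d\nu(\eta)\lesssim1 .
\end{equation}

When $\mu<0$ we need the following inequality. Suppose that $[f(w,z_u)]_w\le M_0$ and
$[\partial_zf(w,z_u)]_w\le M_1$ for $|u|\le1$. Then the difference in \eqref{eq:T} has norm at most
$\min\{2M_0,\varpi M_1(1-|u|)\}$, so that
\begin{equation}\label{eq:neg}
   [\CT f]_w\lesssim M_0+M_0^{1+\mu}(\varpi M_1)^{-\mu}.
\end{equation}

\begin{prop}\label{prop:E}
If $|w|\le1$, then $[E]_w\lesssim|w|^a$. If $|w|\ge1$, then
\begin{equation}\label{eq:E}
  [E]_w\lesssim\ep\,Q_\ep(\xi,\eta)\big(\k^{\rho_*}\e^{-c\sd^2/\ep^2}+\k^{-\f12}\big)
     +|w|^{\rho_*}\e^{-cx}U_w(\xi,\eta),
\end{equation}
where $0\le U_w\le|w|^{\rho_*}$ and $\int_XU_w(\xi,\eta)\d\nu(\eta)\lesssim1$.
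\end{prop}

\begin{proof}
The first assertion holds because $w^{-a}E(w)$ is entire. Let $|w|\ge1$ and put
$\Theta=\k^\rho\e^{-c\sd^2/\ep^2}+\k^{-1}$. We have $1-b(z_u)\sim\sd^2+\varpi(1-u)$. Separating the
cases $b\ge\f12$ and $b<\f12$ in the first term of \eqref{eq:F1}, we obtain
\begin{equation}\label{eq:E1}
  [F_a^\rho(w,z_u)]_w\lesssim\f{\Theta\,\ep^2}{(\ell^2+\varpi(1-u))^{\rho+1}}
      +\f{|w|^\rho\e^{-x/4}}{(b(z_u)+h)^\rho}.
\end{equation}

Let $\mu\ge0$, so that $\CT$ is an average and $\rho_*=\rho$. Since $\rho+1>\mu$, the average of the
first term in \eqref{eq:E1} is $\lesssim\Theta\ep^2\ell^{-2\rho-2}(1+\varpi/\ell^2)^{-\mu}$. By
\eqref{eq:V} this is $\sim\Theta\ep Q_\ep$. For the second term put $U_w=\CT[(b+h)^{-\rho}]$. Its
integral is bounded by \eqref{eq:FH}.

Let $\mu<0$, so that $\rho_*=\rho-\mu$. Put $M=\Theta\ep^2\ell^{-2\rho-2}$ and
$L=|w|/(b(z_{-1})+h)$. Then $M\lesssim|w|^\rho$ and $|w|\le 2L$. By \eqref{eq:Z},
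$\partial_zF_a^\rho=2(\rho+1)F_{a+2}^{\rho+1}$. Applying \eqref{eq:E1} to both functions, we may use
\eqref{eq:neg} with
$$
  M_0\lesssim M+\e^{-x/4}L^\rho,\qquad M_1\lesssim|w|M+\e^{-x/4}L^{\rho+1}.
$$
This gives $[E]_w\lesssim M(1+\varpi|w|)^{-\mu}+\e^{\mu x/4}L^{\rho_*}$. Since
$1+\varpi|w|\lesssim(1+\varpi/\ell^2)\k(\ell/\ep)^2$, the first term is
$\lesssim\k^{-\mu}\Theta\ep Q_\ep$. As $-\mu<\f12$, it is bounded by the first term of \eqref{eq:E}.
Finally put $U_w=(b(z_{-1})+h)^{-\rho_*}$. Its integral is bounded, because
$b(z_{-1})=\sin(\sd(-\xi,\eta)/2)$, $V(-\xi,r)\lesssim r^{d+2\mu}$ and $d+2\mu>\rho_*$.
\end{proof}

For lower bounds we fix $\xi_0\in X$ with $\|\xi_0\|=1$ if $\mu\ge0$ and $\|\xi_0\|^2=\f12$ if
$\mu<0$. Let $\psi=\sd(\xi_0,\eta)$. Near $\psi=0$, the distribution of $\psi$ under $\nu$ has density
$\sim\psi^{2\rho_*}$. This follows from \eqref{eq:FH} in the first case, and in the second because
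$\xi_0$ is an interior point.

\begin{lem}\label{lem:Easym}
If $\psi$ is small enough, there is a positive number $C(\eta)\sim1$ such that
$$
  \big[E(w;\xi_0,\eta)-C(\eta)w^{\rho_*}\e^{-(1-\cos\f\psi2)w}\big]_w\lesssim\ep^{\f12}|w|^{\rho_*},
   \qquad x\ge\tfrac14 .
$$
\end{lem}

\begin{proof}
We may assume $|w|\ge1$, since otherwise both terms are bounded. If $\mu\ge0$, then
$E=F_a^\rho(w,\cos\psi)$ and \eqref{eq:F2} applies.

Let $\mu<0$. For small $\psi$ we have $\varpi\ge\f14$ and $z_{-1}\ge-\f12$. By \eqref{eq:F1} for
$F_{a+2}^{\rho+1}$, the $z$-derivative of the difference in \eqref{eq:F2} has norm $O(|w|^{\rho+1})$.
By \eqref{eq:neg}, this difference contributes $O(\ep^{1+\mu}|w|^{\rho_*})$ to $E$.

It remains to apply $\CT$ to the main term of \eqref{eq:F2}. Split it by a smooth cutoff in $u$ that
equals $1$ for $u\ge\f12$ and $0$ for $u\le0$. The part supported in $u\le\f12$ contributes
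$O(\e^{-cx}|w|^{\rho_*})$, again by \eqref{eq:neg}. In the other part substitute $\l=b(z_1)-b(z_u)$,
which is a smooth change of variable with $|\d\l/\d u|\sim1$. Since \eqref{eq:T} is the analytic
continuation of an average, this part equals
$$
  \f{w^\rho\e^{-(1-b(z_1))w}}{\Gamma(\mu)}\int_0^\infty\e^{-\l w}\l^{\mu-1}f(\l)\d\l .
$$
Here $f$ is smooth, uniformly in $\eta$, is supported in $[0,1]$, and has $f(0)\sim1$. Apply
\eqref{eq:endpoint} with $\a=\mu$ to the integral and with $\a=\mu+1$ to its derivative in $w$. The
integral is then $\Gamma(\mu)f(0)w^{-\mu}$ plus an error of norm $O(|w|^{-\mu-1})$. Since
$b(z_1)=\cos\f\psi2$, the lemma follows.
\end{proof}

\section{Kernel estimates on the cone}

Fix $0<\tau\le1$. For $K\ge1$ put $A_K=A+\tau^2/K$ and $B_K=B+\tau^2/K$. Define
\begin{gather*}
  \fs(\t)=\f{\sin\t}{\sin\t+\tau},\qquad \fc(\t)=\f{\cos\t}{\cos\t+\tau},\qquad
  \CG=\e^{-c(\t-\t')^2/\tau^2},\\
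  k_\tau(\t,\t')=\tau^{-1}A_1^{-a-\f12}B_1^{-\g-\f12}\CG,\qquad \ep=\tau/\sqrt{A_1}.
\end{gather*}
This $\ep$ is the one in Section 4 for $w=A\zeta$ and $\Re\zeta=\tau^{-2}$. The quotients
$A_1/(\sin\t+\tau)^2$ and $B_1/(\cos\t+\tau)^2$ are bounded above and below by constant multiples of
powers of $1+|\t-\t'|/\tau$. Such powers are absorbed by $\CG$ on decreasing $c$. Hence, by
\eqref{eq:vol},
\begin{equation}\label{eq:k1}
  k_\tau\lesssim\f\CG{\max\{v_\tau(\t),v_\tau(\t')\}},\qquad
  k_\tau\,(1+Q_\ep)\lesssim\f\CG{\fm(\CB(\xb,\tau))}.
\end{equation}
Since $\d\fw/v_\tau=2\tau^{-1}\fs^{2a+1}\fc^{2\g+1}\d\t$, the first of these gives
\begin{equation}\label{eq:k2}
  \int_0^{\pi/2}k_\tau(\t,\t')\,\fs(\t')^{-j_1}\fc(\t')^{-j_2}\d\fw(\t')\lesssim1,
     \qquad j_1<2a+2,\quad j_2<2\g+2 .
\end{equation}
We shall also use the elementary bounds
\begin{equation}\label{eq:AB}
  1\le\f{A_1}{A_K}\le\min\Big\{K,\f1{\fs(\t)\fs(\t')}\Big\},\qquad
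  1\le\f{B_1}{B_K}\le\min\Big\{K,\f1{\fc(\t)\fc(\t')}\Big\}.
\end{equation}

\begin{thm}\label{thm:kernel}
Let $g$ be of type $(\tau,H)$. Then
\begin{equation}\label{eq:L1}
   \int_\Omega|T_g(\xb,\yb)|\,(1+\sD/\tau)^\iota\,\d\fm(\yb)\lesssim H^\s .
\end{equation}
Furthermore, for every $\o>0$,
\begin{equation}\label{eq:ptw}
  |T_g(\xb,\yb)|\lesssim\f{\e^{-c\sD^2/\tau^2}}{\fm(\CB(\xb,\tau))}
     \big(H^{\s_1}+H^C\e^{-c\t^2/\tau^2}\big)+H^\o\,\CR_\o(\xb,\yb),
\end{equation}
where $\CR_\o(\xb,\yb)=k_\tau(\t,\t')\,(\fc(\t)\fc(\t'))^{-(\g_*-\o)_+}Q_\ep(\xi,\eta)$.
\end{thm}

\begin{proof}
Let $\Re\zeta=\tau^{-2}$ and $K=\tau^2|\zeta|$. By Lemma \ref{lem:transfer} it suffices to prove both
estimates for $\tau^{-1}[\CK]_\zeta$, with $K$ in place of $H$. From \eqref{eq:gen} and \eqref{eq:i},
\begin{equation}\label{eq:K}
  \tau^{-1}[\CK]_\zeta\lesssim k_\tau\,K^{\f12}(B_1/B_K)^{\g_*}J,\qquad
   J=(A_1/A)^a\,\ep^{-1}[E]_{A\zeta}.
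\end{equation}
We claim that
$$
   \int_XJ\,(\ell/\ep)^\iota\,\d\nu(\eta)\lesssim K^{\rho_*}(A_1/A_K)^{a-\rho_*}.
$$
If $A|\zeta|\le1$, then $\ep\sim1$, $A_1/A_K\sim K$ and $J\lesssim K^a$, and the claim follows. If
$A|\zeta|\ge1$, then $A\sim A_K$ and $\k=KA/A_1$. The claim then follows from \eqref{eq:E} and
\eqref{eq:Q}, because $\e^{-cx}$ absorbs all powers of $\ep$.

Now $1+\sD/\tau\lesssim(1+|\t-\t'|/\tau)\,\ell/\ep$. In view of \eqref{eq:sigma2}, the estimate
\eqref{eq:L1} is reduced to
$$
  \int_0^{\pi/2}k_\tau\,(A_1/A_K)^{a_*}(B_1/B_K)^{\g_*}\d\fw(\t')\lesssim K^{\max\{a_*,\g_*\}} .
$$
By \eqref{eq:AB}, the product of the two quotients is $\lesssim K^{a_*}\fc(\t')^{-\g_*}$ if
$\t\le\f\pi4$, and it is $\lesssim K^{\g_*}\fs(\t')^{-a_*}$ if $\t\ge\f\pi4$. Since $\g_*<2\g+2$ and
$a_*<2a+2$, we can apply \eqref{eq:k2}. This proves \eqref{eq:L1}.

For the pointwise bound, Proposition \ref{prop:E} gives
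$$
  J\lesssim K^{\rho_*}Q_\ep\,\e^{-c\sd^2/\ep^2}+K^C\e^{-cA/\tau^2}+K^{-\f12}Q_\ep .
$$
Indeed, $J\lesssim K^C$ if $A\le\tau^2$, while $A\sim A_1$ and $\k\sim K$ if $A\ge\tau^2$. Insert this
in \eqref{eq:K}. The first two terms yield the first term of \eqref{eq:ptw}. This follows from
\eqref{eq:k1}, from $B_1/B_K\le K$, and from the inequalities
$$
  (\t-\t')^2+\tau^2\sd^2/\ep^2\gtrsim\sD^2,\qquad (\t-\t')^2+A\gtrsim\t^2+\sD^2 .
$$
The third term yields $k_\tau(B_1/B_K)^{\g_*}Q_\ep$, which is at most $K^\o\CR_\o$ by \eqref{eq:AB}.
\end{proof}

Taking $\o=\s_1\ge\g_*$ and using \eqref{eq:k1}, we obtain in particular
\begin{equation}\label{eq:sup}
  |T_g(\xb,\yb)|\lesssim\f{H^{\s_1}+H^C\e^{-c\t^2/\tau^2}}{\fm(\CB(\xb,\tau))}.
\end{equation}

Fix an even $g_0\in C_c^\infty(-1,1)$ with $\wh g_0\ge0$ on $\RR$ and $\wh g_0\ge1$ on $[-1,1]$. With
$R=|N_n|+1$, the function $Rg_0(R\phi)$ is of type $(1/R,1)$. So \eqref{eq:sup} and \eqref{eq:vol2}
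give $\sum_{k\le n}\Pb_k(\xb,\xb)\lesssim n^{2\s+1}$ for $n\ge1$. This is the case $q=2$ of the
Nikolskii inequality
\begin{equation}\label{eq:Nik}
   \|P\|_\infty\lesssim n^{(2\s+1)/q}\|P\|_q,\qquad \deg P\le n,\quad 2\le q\le\infty .
\end{equation}
For other finite $q$, apply that case to $P^l$ with $2l\ge q$.

The next lemma identifies a point at which \eqref{eq:L1} is sharp.

\begin{lem}\label{lem:x0}
There are a point $\xb_0\in\Omega$ and a function $\varrho=\varrho(\yb)\sim\sD(\xb_0,\yb)$ with the
following properties for small $\varrho$. The distribution of $\varrho$ under $\fm$ has density
$\sim\varrho^{2\s}$. There is a positive number $C(\yb)\sim1$ such that
\begin{equation}\label{eq:Kasym}
  \big[\CK(\zeta;\xb_0,\yb)-C(\yb)\zeta^\s\e^{-(1-\cos\varrho)\zeta}\big]_\zeta
     \lesssim\tau^{\f12}|\zeta|^\s,\qquad\Re\zeta=\tau^{-2}\ge1 .
\end{equation}
\end{lem}

\begin{proof}
If $\s=\s_0$, let $\xb_0$ be the apex and $\varrho=\t'$. Then $A=0$ and $B=\cos\varrho$, and
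\eqref{eq:Kasym} follows from \eqref{eq:gen} and \eqref{eq:i}.

Otherwise $\s=\s_1$. Let $\xb_0$ have coordinates $(\t_0,\xi_0)$, where $\t_0=\f\pi2$ if $\g\ge-\f12$
and $\t_0=\f\pi4$ if $\g<-\f12$. Define $\varrho$ by $\cos\varrho=B+A\cos\f\psi2$. This is the
distance on $\mathbb S^2$ between the points with spherical coordinates $(\t_0,0)$ and
$(\t',\f\psi2)$, so $\varrho\sim\sD(\xb_0,\yb)$. Near $(\t_0,0)$ the pair $(\t',\psi)$ has density
$\sim|\t'-\t_0|^{2\g_*}\psi^{2\rho_*}$. In geodesic polar coordinates this gives the density
$\sim\varrho^{2\g_*+2\rho_*+1}=\varrho^{2\s}$.

For small $\varrho$ we have $A\ge\f14$, so Lemma \ref{lem:Easym} applies to $E(A\zeta)$ with
$\ep\sim\tau$. If $\g\ge-\f12$, then $B=0$ and $\si_\g(B\zeta)$ is a positive constant. If
$\g<-\f12$, then $B\ge\f14$ and we use \eqref{eq:i}. Multiplying out in \eqref{eq:gen} gives
\eqref{eq:Kasym}.
\end{proof}

\section{The critical index of the Ces\`aro means}

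Fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-\f74,\f74]$. Given $0<\tau_0\le r\le1$,
the \emph{dyadic partition from $\tau_0$ to $r$} consists of the functions
$\chi(\phi/\tau)-\chi(2\phi/\tau)$ for $\tau=r2^{-j}\ge\tau_0$, $j\ge0$, except that $\chi(\phi/\tau)$
is used for the smallest $\tau$. Their sum is $\chi(\phi/r)$.

Let $\delta>-1$ and let $n$ be large. The part of $S_n^\delta$ that matters is
$$
   \wt S_n=\sum_{k=0}^nb_k\proj_k,\qquad
   b_{n-j}=\chi\Big(\f{4j}n\Big)\binom{j+\delta}j\binom{n+\delta}n^{-1}.
$$
Choose an even $\chi_0\in C_c^\infty(-\f74,\f74)$ with $\sum_{j\in\ZZ}\chi_0(\phi+j\pi)=1$. Then
$\chi_0=1$ on $[-1,1]$. In the rest of this section,
\begin{equation}\label{eq:g}
  g(\phi)=\Re\big(\sa(\phi)\e^{-iN_n\phi}\big),\qquad
  \sa(\phi)=\f2\pi\chi_0(\phi)\sum_{j=0}^nb_{n-j}\e^{2ij\phi}.
\end{equation}
The function $g$ is even. The series $\sum_j\binom{j+\delta}j\e^{2ij\phi}$ has the Abel sum
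$(1-\e^{2i\phi})^{-\delta-1}$. By repeated summation by parts, inserting $\chi(4j/n)$ changes its
$l$-th derivative by $O(n^{\delta+1+l}|n\phi|^{-M})$ on $\f1n\le|\phi|\le\f74$, for all large $M$.
Using the trivial estimate for $|\phi|\le\f1n$, we conclude that
\begin{align}
  |\sa^{(l)}(\phi)|&\lesssim n^{-\delta}(|\phi|+n^{-1})^{-\delta-1-l},&& l\ge0, \label{eq:a1}\\
  \sa(\phi)&=\f2\pi\binom{n+\delta}n^{-1}\f{\e^{-i(\delta+1)(\phi-\f\pi2)}}{(2\sin\phi)^{\delta+1}}
     \Big(1+O\Big(\f1{n\phi}\Big)\Big),&&\tfrac1n\le\phi\le1 . \label{eq:a2}
\end{align}
By \eqref{eq:a1}, the dyadic partition from $1/n$ to $1$ gives
\begin{equation}\label{eq:dyadic}
  g=\sum_\tau(n\tau)^{-\delta}g_\tau,\qquad
  |\wh g_\tau(\l)|\lesssim\big(1+\tau\big||\l|-N_n\big|\big)^{-M}\quad\text{for all $M$},
\end{equation}
where $g_\tau$ is of type $(\tau,n\tau)$.

\begin{lem}\label{lem:reduce}
The kernel of $\wt S_n-T_g$ is bounded uniformly in $n$, and $\|S_n^\delta-\wt S_n\|_p\lesssim1$ for
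$1\le p\le\infty$.
\end{lem}

\begin{proof}
From \eqref{eq:g},
$\wh g(N_k)=\f1\pi\sum_lb_l\big(\wh\chi_0(N_k-N_l)+\wh\chi_0(N_k+N_l)\big)$. We have
$\wh\chi_0(0)=\pi$ and $\wh\chi_0(2j)=0$ for integers $j\ne0$. Also $|b_l|\lesssim n$, and $b_l=0$ for
$l<n/2$. Hence $\wh g(N_k)=b_k+O((n+k)^{-M})$ for all $M$, where $b_k=0$ for $k>n$. This proves the
first assertion.

Let $F$ range over a bounded set of even Schwartz functions and let $R\ge1$. We claim that
$\sum_kF(N_k/R)\proj_k$ is uniformly bounded on $L^p$. Write $F(\l/R)=\wh f(\l)$. The dyadic
partition from $1/R$ to $1$ splits $\chi f$ into pieces that are $(R\tau)^{-\s-1}$ times functions of
type $(\tau,R\tau)$. These are summed by \eqref{eq:L1} and Schur's test. The Fourier transform of
$(1-\chi)f$ at $N_k$ is $O((1+k)^{-M})$, so it gives a bounded kernel. The claim follows.

Expressing the binomial coefficients by Gamma functions, we can write
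$S_n^\delta-\wt S_n=\sum_kF(N_k/n)\proj_k$. Here $F$ vanishes on $[\f32,\infty)$ and each of its
derivatives is bounded on $[-1,\infty)$ uniformly in $n$. Put $F_*(\l)=F(\l)-F(0)\chi(2\l)$. For
$\l\ge2/n$,
$$
  F_*(\l)=\sum_{1\le2^j\le n}2^{-j}F_j(2^j\l),\qquad
  F_j(\l)=2^jF_*(2^{-j}|\l|)\big(\chi(\l)-\chi(2\l)\big).
$$
Since $F_*(0)=0$, the $F_j$ form a bounded set of even Schwartz functions. As $N_k\ge2$ for $k\ge2$,
the claim gives the second assertion.
\end{proof}

\begin{prop}\label{prop:lower}
Let $-1<\delta\le\s$ and $\CA_r=\{\yb:r\le\varrho(\yb)<2r\}$. There are constants $L_0,r_0>0$ such
that
$$
  \int_{\CA_r}|T_g(\xb_0,\yb)|\,\d\fm(\yb)\gtrsim(nr)^{\s-\delta},\qquad L_0/n\le r\le r_0 .
$$
\end{prop}

\begin{proof}
Let $G_\tau$ correspond to $g_\tau$ as in Section 3, and let $G=\sum_\tau(n\tau)^{-\delta}G_\tau$.
With $j=\lfloor\s\rfloor+1$, let
$$
  D^\s G(v)=\f{(-1)^j}{\Gamma(j-\s)}\int_v^\infty(u-v)^{j-\s-1}G^{(j)}(u)\,\d u
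$$
be the Weyl derivative. Since $D^\s\e^{-\zeta v}=\zeta^\s\e^{-\zeta v}$, we have
$\la G_\tau,\zeta^\s\e^{-v\zeta}\ra=2\pi D^\s G_\tau(v)$. We compare $T_g(\xb_0,\yb)$ with
$2\pi C(\yb)D^\s G(1-\cos\varrho)$.

\emph{The main term.} Write $N=N_n$. By \eqref{eq:a1}, for $\phi\ge1/n$,
$$
  (-1)^jG^{(j)}(1-\cos\phi)=\Re\big((iN/\sin\phi)^j\,\sa_1(\phi)\e^{-iN\phi}\big),
$$
where $\sa_1$ satisfies \eqref{eq:a1} and $|\sa_1-\sa|\lesssim n^{-\delta}\phi^{-\delta-1}/(n\phi)$.
In the integral for $D^\s G(1-\cos\varrho)$ substitute $u=1-\cos\phi$ and $\phi=\varrho(1+\l)$, so
that $u-v=2\sin(\varrho+\f{\varrho\l}2)\sin\f{\varrho\l}2$. After the factor
$n^{j-\delta}\varrho^{j-2\s-\delta-1}\e^{-iN\varrho}$ is taken out, we obtain an integral of the form
\eqref{eq:endpoint} with $\a=j-\s$ and $w=iN\varrho$. Its amplitude satisfies
$|f^{(l)}(\l)|\lesssim(1+\l)^{-\s-\delta-1-l}$. Therefore, for $1/n\le\varrho\le1$,
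$$
  D^\s G(1-\cos\varrho)=\Re\Big(\Big(\f{iN}{\sin\varrho}\Big)^\s\sa(\varrho)\e^{-iN\varrho}\Big)
     +O\Big(\f{n^{\s-\delta}\varrho^{-\s-\delta-1}}{n\varrho}\Big).
$$
By \eqref{eq:a2}, and up to an error of the same size, the first term is a cosine of frequency
$N+\delta+1$ in $\varrho$ times an amplitude $\sim n^{\s-\delta}\varrho^{-\s-\delta-1}$. Since
$\varrho$ has density $\sim\varrho^{2\s}$, for $L_0$ large we get
\begin{equation}\label{eq:mainterm}
   \int_{\CA_r}C(\yb)\,|D^\s G(1-\cos\varrho)|\,\d\fm(\yb)\gtrsim(nr)^{\s-\delta}.
\end{equation}

\emph{The error.} Let $\Delta_\tau$ be the $L^1(\CA_r)$ norm of
$T_{g_\tau}(\xb_0,\yb)-2\pi C(\yb)D^\s G_\tau(1-\cos\varrho)$. By \eqref{eq:Kasym} and Lemma
\ref{lem:transfer},
$$
   \Delta_\tau\lesssim(n\tau)^\s\,\tau^{\f12}(r/\tau)^{2\s+1}.
$$
If $\tau\le r/2$, then $D^\s G_\tau(1-\cos\varrho)=0$ on $\CA_r$, and \eqref{eq:L1} gives
$\Delta_\tau\lesssim(n\tau)^\s(\tau/r)^\iota$. Let $L\ge2$. Use the second bound for $\tau\le r/L$ and
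the first for $\tau>r/L$. Since $\s-\delta\ge0$ and $\s+\delta+\f12>0$, we obtain
$$
  \sum_\tau(n\tau)^{-\delta}\Delta_\tau\lesssim(nr)^{\s-\delta}
     \big(L^{-\iota}+r^{\f12}L^{\s+\delta+\f12}\big).
$$
Choosing first $L$ large and then $r_0$ small makes this negligible in comparison with
\eqref{eq:mainterm}.
\end{proof}

We can now determine the Lebesgue constants.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $\g>-1$. Consider $W_{\mu,\b,\g}$ on $\VV^{d+1}$ with $\mu>-\f12$ and $\b>-2\mu-d$, or
$\varphi_{\b,\g}$ on $\VV_0^{d+1}$ with $\b>-d$. Let $\s=\max\{\s_0,\s_1\}$ be given by
\eqref{eq:sigma}. Then, for $n\ge2$,
$$
  \|S_n^\delta\|_1=\|S_n^\delta\|_\infty\sim
  \begin{cases}1,&\delta>\s,\\ \log n,&\delta=\s,\\ n^{\s-\delta},&-1<\delta<\s.\end{cases}
$$
In particular, $S_n^\delta f\to f$ in norm for every $f\in L^1$, or for every $f\in C(\Omega)$, if and
only if $\delta>\s$.
\end{thm}

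\begin{proof}
The two norms agree because the kernel is symmetric. They are at least $1$, so we may assume that $n$
is large. By Lemma \ref{lem:reduce}, \eqref{eq:dyadic} and \eqref{eq:L1},
$$
   \|S_n^\delta\|_\infty\lesssim1+\sum_\tau(n\tau)^{\s-\delta},
$$
where the sum is over dyadic $\tau\in[1/n,1]$. This is the upper bound. For $\delta\le\s$, the lower
bound follows from Lemma \ref{lem:reduce} on summing Proposition \ref{prop:lower} over dyadic
$r\in[L_0/n,r_0]$. Finally, $S_n^\delta P\to P$ for every polynomial $P$. Since polynomials are dense,
convergence for every $f$ is equivalent to boundedness of the norms.
\end{proof}

\section{Ces\`aro means in $L^p$}

Throughout this section $2\le q<\infty$, $s=\f12-\f1q$ and $\f1q+\f1{q'}=1$. We begin by showing that
orthogonal polynomials cannot concentrate at the apex.

\begin{lem}\label{lem:apex}
If $u\in\CV_k$ and $R>0$, then $\int_{\t\le R}|u|^2\d\fm\lesssim\big(R+\f1{k+1}\big)\|u\|_2^2$.
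\end{lem}

\begin{proof}
We may assume $R\le\f\pi4$. By orthogonality on $X$, it suffices to bound $\int_0^Rf^2\d\t$ uniformly
in $0\le m\le k$, where
$$
  f(\t)=\sqrt2\,(\sin\t)^{\a+\f12}(\cos\t)^{\g+\f12}p_{k-m}^{(\a,\g)}(\sin^2\t),\qquad\a=2m+a .
$$
Note that $\int_0^{\pi/2}f^2=1$. If $m=0$, the classical estimate \cite[(7.32.5)]{Sz} gives
$f^2\lesssim1+((k+1)\t)^{\min\{2a+1,0\}}$ on $(0,\f\pi4]$, which is enough.

Let $m\ge1$. Then $\a>1$ and $N=N_k>1$. By \cite[(4.24.2)]{Sz},
$$
  f''+(N^2-V_1-V_2)f=0,\qquad V_1=\f{\a^2-\f14}{\sin^2\t},\quad V_2=\f{\g^2-\f14}{\cos^2\t}.
$$
The function $\CE=(f')^2+(N^2-V_1-V_2)f^2$ satisfies $\CE(0+)=0$ and $\CE'=(|V_1'|-V_2')f^2$. Multiply
the equation by $f$ times a fixed nonnegative cutoff and integrate. Since $V_1\ge0$, this gives
$\int_{\pi/4}^{\pi/3}(f')^2\lesssim N^2$. So $\CE(\t_1)\le CN^2$ for some $\t_1\in[\f\pi4,\f\pi3]$.
As $V_2'$ is bounded on $[0,\f\pi3]$, it follows that $\CE\le CN^2$ on $(0,\f\pi4]$ and
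$\int_0^{\pi/4}|V_1'|f^2\lesssim N^2$. On $(0,R]$ we have $V_1\le R|V_1'|$. Hence
$$
   N^2\int_0^Rf^2\le\int_0^R\big(\CE+V_1f^2+V_2f^2\big)\lesssim RN^2+1 .\qedhere
$$
\end{proof}

For $\l\ge0$ and $0<r\le1$, let $\CV(\l,r)$ be the sum of the spaces $\CV_k$ with $|N_k-\l|\le1/r$.

\begin{prop}\label{prop:cluster}
Let $\o>\max\{(2\s+1)s-\f12,\,\s_1s\}$. For every ball $\CB$ of radius $r\le1$,
\begin{equation}\label{eq:cluster}
   \|u\|_{L^q(\CB)}\lesssim(2+\l r)^\o\,\fm(\CB)^{-s}\|u\|_2,\qquad u\in\CV(\l,r).
\end{equation}
\end{prop}

\begin{proof}
Let $H=2+\l r$ and let $\a>0$ be small.

\emph{Step 1: \eqref{eq:cluster} holds if $H\le10$, or if $\t\ge rH^\a$ on $\CB$.}
Let $f(\phi)=2r^{-1}g_0(\phi/r)\cos\l\phi$. Then $\wh f\ge0$, and $\wh f(N_k)\ge1$ when
$|N_k-\l|\le1/r$. By the $TT^*$ argument, the square of the best constant in \eqref{eq:cluster} is at
most $\|\one_\CB T_f\one_\CB\|_{q'\to q}$. The dyadic partition from $r/H$ to $r$ gives
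$f=\sum_\tau(\tau/r)f_\tau$ with $f_\tau$ of type $(\tau,H\tau/r)$. Since $\wh f_\tau$ is bounded,
$\|T_{f_\tau}\|_2\lesssim1$. By \eqref{eq:sup} and \eqref{eq:vol2}, or by doubling if $H\le10$,
$$
  \|\one_\CB T_{f_\tau}\one_\CB\|_{1\to\infty}\lesssim(H\tau/r)^{\s_1}(r/\tau)^{2\s_1+1}\fm(\CB)^{-1}.
$$
The Riesz--Thorin theorem now gives
\begin{align*}
  \fm(\CB)^{2s}\|\one_\CB T_f\one_\CB\|_{q'\to q}
    &\lesssim H^{2s\s_1}\sum_\tau(\tau/r)^{1-2s(\s_1+1)}\\
    &\lesssim\big(H^{2s\s_1}+H^{2s(2\s_1+1)-1}\big)\log H\lesssim H^{2\o}.
\end{align*}

\emph{Step 2: \eqref{eq:cluster} holds with $L^q(\CB\cap\{\t\ge r/2\})$ on the left.}
By doubling, this set is covered by $O(H^{C\a})$ balls of radius $r'=rH^{-\a}/4$ centered in it, each
of measure $\gtrsim H^{-C\a}\fm(\CB)$. On these balls $\t\ge r'H^\a\ge r'(2+\l r')^\a$. Also
$\CV(\l,r)\subset\CV(\l,r')$. Apply Step 1 with a slightly smaller $\o$, and take $\a$ small.

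\emph{Step 3: the set $\{\t<r/2\}$.}
We may assume that $H>10$ and that $\CB$ meets this set. Then $\l r>8$ and $\fm(\CB)\sim r^{2a+2}$.
Let $R=r2^{-j}$ with $j\ge1$ and $R>1/\l$. Put
$$
   \pi_R=\f{\sin(2l+1)\t}{(2l+1)\sin\t},\qquad l=\Big\lfloor\f1{4R}\Big\rfloor .
$$
This is a polynomial of degree $l$ in $t$. It satisfies $\pi_R\ge\f12$ for $\t\le R$, and
$|\pi_R|\lesssim\min\{1,R/\t\}$. Multiplication by $\pi_R$ maps $\CV_k$ into
$\bigoplus_{|k'-k|\le l}\CV_{k'}$, so $u\pi_R\in\CV(\l,R)$.

The function $u$ has $O(1/r)$ components $u_k\in\CV_k$, and each has $k+1\gtrsim\l>1/R$. Lemma
\ref{lem:apex}, summed over dyadic shells, gives $\|u_k\pi_R\|_2^2\lesssim R\|u_k\|_2^2$. By Cauchy's
inequality, $\|u\pi_R\|_2\lesssim(R/r)^{\f12}\|u\|_2$.

Apply Step 2 to $u\pi_R$ and the ball $\{\t<R\}$. For the smallest $R$ we have $\l R\le2$, and we
apply Step 1 instead. Summing over $R$, we get
$$
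  \|u\|_{L^q(\t<r/2)}\lesssim\sum_R(\l R)^\o R^{-(2a+2)s}(R/r)^{\f12}\|u\|_2
     \lesssim(\l r)^\o r^{-(2a+2)s}\|u\|_2 .
$$
The last inequality holds because $\o>(2\s_0+1)s-\f12=(2a+2)s-\f12$.
\end{proof}

In the classical argument, the kernel of $T_{g_\tau}$ is supported where $\sD\lesssim\tau$. We do not
have this property here, and the next lemma takes its place.

\begin{lem}\label{lem:tail}
If $\o>\max\{(2\g+2)s-\f12,0\}$, then the operator with kernel $\CR_\o$ is bounded on $L^q$,
uniformly in $\tau$.
\end{lem}

\begin{proof}
Let $j=(\g_*-\o)_+$. The assumption gives $jq'\le jq<2\g+2$. By \eqref{eq:Q}, the kernels $Q_\ep$
define uniformly bounded operators on $L^q(X,\nu)$, and $\ep$ depends only on $\t$ and $\t'$. By
Minkowski's inequality, it suffices to consider the kernel $k_\tau\,\fc(\t)^{-j}\fc(\t')^{-j}$ on
$L^q(\fw)$. H\"older's inequality and \eqref{eq:k2} give
$$
  \Big|\int k_\tau\,\fc(\t')^{-j}f(\t')\d\fw(\t')\Big|^q\lesssim\int k_\tau\,|f(\t')|^q\d\fw(\t').
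$$
Multiply by $\fc(\t)^{-jq}$, integrate with respect to $\d\fw(\t)$, and use \eqref{eq:k2} again.
\end{proof}

\begin{thm}\label{thm:Lp}
Let the weight be as in Theorem \ref{thm:main}. For $1\le p\le\infty$ put
$\delta(p)=(2\s+1)|\f1p-\f12|-\f12$.
\begin{enumerate}
\item If $\delta>\max\{\delta(p),\,\s_1|\f1p-\f12|\}$, then $S_n^\delta f\to f$ in $L^p$ for every
$f\in L^p$.
\item If $-1<\delta\le\delta(p)$, then $\sup_n\|S_n^\delta f\|_p=\infty$ for some $f\in L^p$.
\end{enumerate}
In particular, if $|\f1p-\f12|\ge\f1{4\s-2\s_1+2}$, then $S_n^\delta f\to f$ in $L^p$ for every
$f\in L^p$ if and only if $\delta>\delta(p)$.
\end{thm}

\begin{proof}
The cases $p=1$ and $p=\infty$ are contained in Theorem \ref{thm:main}. By duality we may assume
$p=q\in[2,\infty)$, and it suffices to decide whether $\|S_n^\delta\|_q$ is bounded.

(1) Choose $\o$ with $\max\{\delta(q),\s_1s\}<\o<\delta$, and let $\a>0$ be small. Let $T=T_{g_\tau}$
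with $g_\tau$ as in \eqref{eq:dyadic}, and let $H=n\tau$. By Lemma \ref{lem:reduce} it is enough to
prove
\begin{equation}\label{eq:piece}
    \|T\|_q\lesssim H^{\o+\a(1+\o)} .
\end{equation}
Let $r=\min\{1,\tau H^\a\}$. Cover $\Omega$ by balls $\CB_i$ of radius $r$ such that the concentric
balls $\CB_i^*$ of radius $5r$ have bounded overlap. For $f\in L^q$ put $f_i=f\one_{\CB_i^*}$.

Split $Tf_i$ into orthogonal components in the spaces $\CV(l/r,r)$, $l=0,1,2,\dots$. By Proposition
\ref{prop:cluster}, \eqref{eq:dyadic} and H\"older's inequality,
\begin{align*}
  \|Tf_i\|_{L^q(\CB_i)}&\lesssim\sum_{l\ge0}\f{(2+l)^\o}{(1+\tau|l/r-N_n|)^M}\,
     \fm(\CB_i)^{-s}\|f_i\|_2\\
   &\lesssim\f r\tau(nr)^\o\|f_i\|_q\le H^{\o+\a(1+\o)}\|f_i\|_q .
\end{align*}

If $r=1$, then $f_i=f$. Otherwise $\sD(\xb,\yb)\ge\tau H^\a$ for $\xb\in\CB_i$ and
$\yb\notin\CB_i^*$, so the Gaussian in \eqref{eq:ptw} absorbs all powers of $H$. Thus, for
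$\xb\in\CB_i$,
$$
  |T(f-f_i)(\xb)|\lesssim\int_\Omega\Big(\f{\e^{-c\sD^2/\tau^2}}{\fm(\CB(\xb,\tau))}
     +H^\o\CR_\o(\xb,\yb)\Big)|f(\yb)|\,\d\fm(\yb).
$$
The right side does not depend on $i$. Its $L^q$ norm is $\lesssim H^\o\|f\|_q$, by Schur's test for
the first kernel and Lemma \ref{lem:tail} for the second. That lemma applies because
$2\g+2\le2\s+1$. Summing $q$-th powers over $i$ gives \eqref{eq:piece}.

(2) By \eqref{eq:Nik} and duality, the kernel of $\wt S_n$ satisfies
$$
  \|\wt S_n(\xb_0,\cdot)\|_{q'}\lesssim n^{(2\s+1)/q}\|\wt S_n\|_q .
$$
Since $\fm(\CA_r)\sim r^{2\s+1}$, Proposition \ref{prop:lower} and H\"older's inequality give
$$
  \|T_g(\xb_0,\cdot)\|_{L^{q'}(\CA_r)}\gtrsim(nr)^{\s-\delta}r^{-(2\s+1)/q}.
$$
Now $\s-(2\s+1)/q=\delta(q)$. Together with Lemma \ref{lem:reduce}, these estimates yield
$$
   \|S_n^\delta\|_q\gtrsim\Big(\sum_r(nr)^{q'(\delta(q)-\delta)}\Big)^{1/q'},
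$$
where the sum is over dyadic $r\in[L_0/n,r_0]$. The right side is unbounded when
$\delta\le\delta(q)$.

Finally, the condition on $p$ in the last assertion is equivalent to
$\delta(p)\ge\s_1|\f1p-\f12|$.
\end{proof}

\end{document}
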